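# A short proof of the sharp bound for sampling widths in the uniform norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumayer and Ullrich proved that the linear sampling widths and Gelfand widths of a reproducing kernel Hilbert space with bounded kernel satisfy $g_m\le\frac{m+1}{m-n+1}c_n$ in the uniform norm, and that the factor is optimal. We give a short, self-contained proof of both assertions. The factor comes from one orthogonal projection: its rank is at least $m-n+1$, and its trace is a sum of $m+1$ function values. No eigenvalues, low-rank approximation theorems or auxiliary widths are needed.

## 1. The theorem

Let $H$ be a complex reproducing kernel Hilbert space on a nonempty set $D$, with norm $\|\cdot\|$ and kernel $K$. Write $K_x=K(\cdot,x)$, so that $f(x)=\langle f,K_x\rangle$. Assume that the kernel is bounded:
$$R:=\sup_{x\in D}\|K_x\|<\infty .$$
Let $B(D)$ be the space of bounded functions on $D$. The linear sampling widths and the Gelfand widths of the unit ball of $H$ are
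$$
g_m=\inf_{\substack{x_1,\dots,x_m\in D\\ \varphi:\,\mathbb C^m\to B(D)\text{ linear}}}\ \sup_{\|f\|\le1}\big\|f-\varphi\big(f(x_1),\dots,f(x_m)\big)\big\|_\infty ,
$$
$$
c_n=\inf_{\substack{N:\,H\to\mathbb C^n\text{ bounded linear}\\ \varphi:\,\mathbb C^n\to B(D)\text{ arbitrary}}}\ \sup_{\|f\|\le1}\|f-\varphi(Nf)\|_\infty .
$$
Both are at most $R$.

**Theorem 1** (Neumayer and Ullrich [1, Thm. 1.1]). *For all integers $m\ge n\ge1$,*
$$g_m\le\frac{m+1}{m-n+1}\,c_n. \tag{1}$$
*For every $C<\frac{m+1}{m-n+1}$ there is a space $H$ with bounded, strictly positive definite kernel for which $g_m>Cc_n$.*

### Earlier results

The case $m=n$ of (1) was known before [1]; see [2, Thm. 29.7] and [3, Thm. 4.1]. Krieg, Pozharska, M. Ullrich and T. Ullrich proved $g_{2n}\le C\sqrt n\,c_n$, also for non-Hilbert spaces [4]. They obtained a constant-factor bound with constant oversampling under additional assumptions on the kernel [5]. For all bounded kernels with $c_n>0$, Neumayer, Pozharska and T. Ullrich [6] proved $g_m\le16c_n$ with $m=\lceil4n\log_2(2+R/c_n)\rceil$. Related entrywise bounds for skeleton approximation, based on products of leading singular values, appear in [7, 8].

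The only previous proof of Theorem 1 that I know is the one in [1]. It has four parts.

1. The two widths are identified with the subset width and the Kolmogorov width of $\{K_x:x\in D\}$. This uses a quoted theorem that $c_n$ equals the corresponding approximation number.
2. A nearly volume-maximizing design is chosen and enlarged by one point. The adjugate formula bounds $\operatorname{tr}G^{-1}$ from above, where $G$ is the enlarged Gram matrix.
3. The same trace is bounded from below by diagonalizing $G$, proving an Eckart–Young–Mirsky inequality for its small eigenvalues, and applying the arithmetic–harmonic mean inequality.
4. Sharpness follows by computing both widths of a Fourier example, with a second use of Eckart–Young–Mirsky.

### What is new

The contribution is the proof. Its main step, Lemma 2, applies "rank equals trace" to a projection into the null space of $N$, written in a Lagrange basis. It works directly from the definition of $c_n$. This removes the inverse Gram matrix, all of part 3, and the passage through approximation numbers and Kolmogorov widths. We also do not have to choose a design.

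From [1] we keep the use of Gram volumes, the standard error bound for kernel interpolation, and the extremal example. Written in terms of polynomials, the example needs only the Cauchy–Schwarz inequality and a geometric sum.

Sections 2 and 3 contain the whole proof and use only elementary linear algebra. Section 4 is not needed for it. There we show that Lemma 2 also gives a greedy procedure that achieves (1) up to an arbitrarily small loss.

## 2. Proof of the inequality

For a tuple $X=(x_1,\dots,x_s)\in D^s$, let $P_X$ be the orthogonal projection onto $\operatorname{span}\{K_{x_1},\dots,K_{x_s}\}$. Put
$$p_X(y)=\|K_y-P_XK_y\|,\qquad \operatorname{vol}X=\sqrt{\det\big(K(x_i,x_j)\big)_{i,j=1}^s}.$$
Neither depends on the order of the points. For the empty tuple, $P_X=0$ and $\operatorname{vol}X=1$. Volume is base times height:
$$\operatorname{vol}(X,y)=\operatorname{vol}X\cdot p_X(y). \tag{2}$$
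Indeed, replacing $K_y$ by $K_y-P_XK_y$ preserves the Gram determinant and makes the Gram matrix block diagonal.

Let $X_j$ be $X$ with its $j$th entry removed. We call the numbers $h_j=p_{X_j}(x_j)$ the *heights* of $X$. By (2), they are positive if $\operatorname{vol}X>0$.

**Lemma 2.** *If $X\in D^s$ has positive volume, then*
$$s-n\le c_n\sum_{j=1}^s\frac1{h_j}.$$

*Proof.* The functions $\ell_j=(K_{x_j}-P_{X_j}K_{x_j})/h_j^2$ satisfy
$$\ell_j(x_i)=\langle\ell_j,K_{x_i}\rangle=\delta_{ij},\qquad \|\ell_j\|=1/h_j .$$
So they form a basis of an $s$-dimensional space $E$, and the $j$th coordinate of $f\in E$ in this basis is $f(x_j)$.

Take any $N,\varphi$ as in the definition of $c_n$, with worst-case error $\eta<\infty$. If $Nf=0$ and $\|f\|\le1$, then both $f$ and $-f$ are within $\eta$ of $\varphi(0)$ in the uniform norm. Hence
$$\|f\|_\infty\le\eta\|f\|\qquad\text{for all } f\in\ker N .$$
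Let $Q:E\to E$ be the orthogonal projection onto $E\cap\ker N$, a subspace of dimension at least $s-n$. Computing its trace in the basis $(\ell_j)$ gives
$$
s-n\le\operatorname{rank}Q=\operatorname{tr}Q=\sum_{j=1}^s(Q\ell_j)(x_j)\le\eta\sum_{j=1}^s\|Q\ell_j\|\le\eta\sum_{j=1}^s\frac1{h_j}.
$$
Take the infimum over $N$ and $\varphi$. ∎

*Proof of (1).* Let $v_s=\sup_{X\in D^s}\operatorname{vol}X$, which is at most $R^s$ by (2). We show that
$$g_m\,v_m\ \le\ v_{m+1}\ \le\ \frac{m+1}{m-n+1}\,c_n\,v_m. \tag{3}$$

*Left inequality.* Let $X\in D^m$. The linear map $f\mapsto P_Xf$ vanishes whenever all the samples $f(x_i)=\langle f,K_{x_i}\rangle$ vanish, so it is a linear function of these samples. Its error at $y$ is
$$|(f-P_Xf)(y)|=|\langle f,K_y-P_XK_y\rangle|\le\|f\|\,p_X(y). \tag{4}$$
Thus $g_m\le\sup_yp_X(y)$. Multiplying by $\operatorname{vol}X$ and using (2) gives $g_m\operatorname{vol}X\le v_{m+1}$. Take the supremum over $X$.

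*Right inequality.* Let $X\in D^{m+1}$ have positive volume. By (2),
$$1/h_j=\operatorname{vol}X_j/\operatorname{vol}X\le v_m/\operatorname{vol}X .$$
Lemma 2 therefore gives $(m+1-n)\operatorname{vol}X\le(m+1)\,c_n\,v_m$. This also holds if $\operatorname{vol}X=0$. Take the supremum over $X$.

If $v_m>0$, dividing (3) by $v_m$ proves (1). If $v_m=0$, the vectors $K_x$, $x\in D$, span a space of dimension less than $m$. Then $p_X\equiv0$ for some $X\in D^m$, and $g_m=0$ by (4). ∎

The same proof works over the real numbers.

## 3. Proof of sharpness

Put $k=m-n+1$ and fix $\delta>0$. Let $D$ be the set of $(m+1)$th roots of unity. Every function on $D$ is uniquely of the form $f(z)=\sum_{j=0}^ma_jz^j$. Let $H$ be the space of all these functions, with
$$\|f\|^2=\delta\sum_{j=0}^{n-1}|a_j|^2+\sum_{j=n}^m|a_j|^2 .$$
Up to scaling and relabelling, this is the example of [1, Sec. 3]. Its kernel is bounded because $D$ is finite. It is strictly positive definite because the point evaluations are linearly independent on $H$.

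Measure $a_0,\dots,a_{n-1}$ and return $\sum_{j<n}a_jz^j$. The error is at most $\sum_{j=n}^m|a_j|\le\sqrt k\,\|f\|$, so
$$c_n\le\sqrt k .$$

Any $m$ nodes miss some $w\in D$. The function $u(z)=\sum_{j=0}^m(z/w)^j$ equals $m+1$ at $w$, vanishes on the rest of $D$, and has $\|u\|^2=k+n\delta$. A linear method using these nodes returns $0$ for $u$, so
$$g_m\ge\frac{m+1}{\sqrt{k+n\delta}} .$$

Consequently $g_m>0$ and
$$g_m\ge\frac{m+1}{\sqrt{k(k+n\delta)}}\,c_n .$$
The factor tends to $(m+1)/k$ as $\delta\downarrow0$, so it exceeds any given $C<(m+1)/k$ for small $\delta$. This completes the proof of Theorem 1. ∎

## 4. Two consequences

### Subset selection

The subset selection theorem [1, Thm. 2.1] also follows. Let $A$ be a nonempty bounded subset of a real or complex Hilbert space, with Kolmogorov width
$$d_n(A)=\inf_{\dim V\le n}\ \sup_{a\in A}\operatorname{dist}(a,V).$$
Regard the closed span of $A$ as a space of functions on $D=A$ via $f(a)=\langle f,a\rangle$. Then $K_a=a$.

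Let $\Pi_V$ be the orthogonal projection onto a subspace $V$ of dimension at most $n$. Measuring $\Pi_Vf$ and returning $a\mapsto\langle\Pi_Vf,a\rangle$ has error at most $\|f\|\operatorname{dist}(a,V)$ at $a$. Hence $c_n\le d_n(A)$.

The only property of $g_m$ used in Section 2 is $g_m\le\sup_yp_X(y)$ for all $X\in D^m$. The proof therefore applies to $\inf_X\sup_yp_X(y)$ as well, and gives
$$\inf_{a_1,\dots,a_m\in A}\ \sup_{a\in A}\operatorname{dist}\big(a,\operatorname{span}\{a_1,\dots,a_m\}\big)\le\frac{m+1}{m-n+1}\,d_n(A).$$

### Finding the nodes one at a time

The nodes in [1] nearly maximize a determinant over all of $D^m$. By Lemma 2, it is enough to insert points greedily and discard those that become redundant.

Fix $\rho>0$ and $\gamma>1$. Start with the empty tuple $X$ and repeatedly apply the first applicable rule:

1. If some height satisfies $h_j<\rho$, delete one such $x_j$.
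2. If some $y\in D$ satisfies $p_X(y)>\gamma\rho$, append one such $y$.
3. Stop.

**Proposition 3.** *Let $m\ge n\ge1$ and $\rho>\frac{m+1}{m-n+1}c_n$, and put $M=\max\{1,R/\rho\}$. The procedure stops after at most $m\log_\gamma M$ insertions and at most as many deletions. The final tuple has at most $m$ points, and*
$$\|f-P_Xf\|_\infty\le\gamma\rho\,\|f\|\qquad\text{for all }f\in H .$$

*Proof.* Let $s$ be the current length of $X$, and put $\Phi=\rho^{-s}\operatorname{vol}X$. Initially $\Phi=1$. By (2), a deletion increases $\Phi$ and an insertion multiplies it by more than $\gamma$. In particular, the volume stays positive.

Whenever rule 1 does not apply, Lemma 2 gives $s-n\le s\,c_n/\rho$. Since $1-c_n/\rho>n/(m+1)$, this forces $s\le m$. Hence $s\le m+1$ throughout, and $\Phi\le M^{m+1}$. There can thus be only finitely many insertions. There are no more deletions than insertions, so the procedure stops.

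At that moment $s\le m$, so the number $t$ of insertions satisfies $\gamma^t\le\Phi\le M^m$. Since rule 2 does not apply, (4) gives the error bound. ∎

As in other greedy methods, rule 2 requires a search over $D$. Unlike the greedy designs of [6], these designs need not be nested.

## 5. Sources of the ideas

The maximal-volume principle is classical [9], and its application to this problem is due to [1]. Suprema of determinants are also used to compare $s$-numbers; see [10]. Estimating a width through the trace of a projection is the classical device for the Euclidean widths of the octahedron; see [11, Ch. VI]. Lemma 2 applies that device in a non-orthogonal Lagrange basis. The function $p_X$ is the power function of kernel interpolation, and both (4) and the identity $\|\ell_j\|=1/h_j$ are standard; see [12]. Proving termination by the growth of a volume is familiar from rank-revealing factorizations [13, 14].
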